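# Adiabatic Passage through the Threshold for Pauli and Dirac Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small positive potential turns the zero modes of the two-dimensional Pauli operator into resonances. We study what happens when the potential varies slowly in time, for Pauli, Schrödinger and Dirac operators with compactly supported fields in dimension $d\ge2$. We prove that in the adiabatic limit a bound state which has entered the continuum is never recaptured. Nothing is assumed about the type or multiplicity of the threshold singularities, or about the speed of the crossings. For Dirac operators this gives spontaneous pair creation, with one pair for each eigenvalue that a monotonically growing potential drives across the gap. We also treat eigenvalues which only touch the threshold. For the Pauli operator with flux $0<\alpha<1$ the survival probability then tends to $4\cos^2\frac{\pi}{2+\alpha}$.

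## 1. Introduction and outline of the main results

### 1.1. Basic set up

A magnetic field $B=\operatorname{curl}A$ in the plane defines the Pauli operator
$$P(A)=\operatorname{diag}\big(P_-(A),P_+(A)\big),\qquad P_\pm(A)=(i\nabla+A)^2\pm B .$$
If the flux $\alpha=\frac1{2\pi}\int B$ satisfies $|\alpha|>1$, then the threshold $0$ of the continuous spectrum is an eigenvalue [AC]. A weak attractive potential turns the zero modes into bound states [FMV, Ba]. Breuer and Kovařík [BK], using the method of [JN], showed that under non-degeneracy conditions a weak repulsive potential turns them into exponentially decaying resonances.

In these results the potential is frozen on one side of the threshold. Here we move it across. Given operators $H(s)$, $0\le s\le1$, we consider
$$i\partial_t\psi=H(t/T)\,\psi,\qquad T\to\infty, \tag{1.1}$$
and write $U(s,s')$ for the propagator from $t=Ts'$ to $t=Ts$. A bound state follows its eigenvalue as long as the latter stays isolated. Suppose instead that the eigenvalue enters the continuum and comes back later. Is the particle still there?

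For the Dirac operator this is the problem of spontaneous pair creation, formulated mathematically by Nenciu. He proved that undercritical fields create no pairs in the adiabatic limit [N1], and treated overcritical fields with a discontinuous switching [N2]. Pickl and Dürr [PD] proved pair creation in dimension three for one passage into the continuum and back at non-zero speed, assuming a genuine bound state at the threshold. Cornean, Jensen, Knörr and Nenciu [CJKN] proved that the survival probability vanishes in a two-channel model.

To our knowledge there has been no general result, even for the ground state of a three-dimensional Schrödinger operator, which reaches the threshold as a resonance and not as an eigenvalue.

### 1.2. Main results

The precise statements are Theorems 3.1, 4.1 and 5.1. Let $\Pi(s)$ be the projection onto the eigenvectors of $H(s)$, zero modes included. We call $s$ *critical* if $H(s)$ has an eigenvalue or a resonance at a threshold, and *regular* otherwise.

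**Eigenvalues which enter the continuum.** If there are at most countably many critical times, then for every regular $s_*$
$$\Pi(1)\,U(1,0)\,\Pi(0)=\Pi(1)\,U(1,s_*)\,\Pi(s_*)\,U(s_*,0)\,\Pi(0)+o(1). \tag{1.2}$$
So only states which are bound at time $s_*$ can survive. In particular, if a repulsive potential is slowly switched on and off, all Aharonov–Casher states are lost, whatever the flux (Corollary 3.6).

**Pair creation.** Let $H(s)=D+V(s)$ be a Dirac operator with $V(0)=V(1)=0$. Let $Q_\pm$ be the positive and negative spectral projections of $D$. The squared singular values of $Q_+U(1,0)Q_-$ are the probabilities of creating pairs. Suppose that at some regular time $n$ eigenvalues have crossed the gap. We prove that $n$ singular values tend to $1$. If the potential first increases and then decreases, all the others tend to $0$.

**Eigenvalues which touch the threshold.** Let the ground state energy of $H-\lambda V$ behave like $-c\lambda^{1/\nu}$, where $0<\nu<1$, and let $\lambda(s)\ge0$ have one quadratic zero. Then the survival probability tends to
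$$4\cos^2\frac{\pi}{2+\nu}. \tag{1.3}$$
For $P_-(A)$ with $0<\alpha<1$ one has $\nu=\alpha$. For $\nu=\frac12$ the value is $(3-\sqrt5)/2$, which Demkov [De] found in a zero-range model; see also [SPM]. We use his contour integral ansatz to prove (1.3) for general operators.

The proof of (1.2) does not analyse the crossings at all. We look at the wave function on the length scale $\sqrt T$, where it solves a free equation away from the origin. Its weak limit on this scale vanishes, because isolated critical instants cannot feed it. Since free propagation over a non-zero time is smoothing, the wave emitted before $s_*$ is then almost orthogonal to any wave that can be absorbed after $s_*$.

**Remark 1.1.** We assume compact support throughout Sections 2–4, so Coulomb tails are not covered. The limits hold in operator norm. We obtain no rates, and we do not estimate the Hilbert–Schmidt norm of $Q_+U(1,0)Q_-$.

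### 1.3. Organization of the paper

Section 2 contains the hypothesis and the time-independent tools. We prove (1.2) in Section 3, count the created pairs in Section 4, and prove (1.3) in Section 5. Two estimates for the free evolution are proved in the Appendix.

## 2. Preliminaries and notation

### 2.1. Hypothesis

Let $d\ge2$ and $R>0$. Put $A_0(x)=\alpha|x|^{-2}(-x_2,x_1)$ if $d=2$, and $A_0=0$ if $d\ge3$.

**Assumption 2.1.** The potential $A\in C^\infty(\mathbb R^d;\mathbb R^d)$ equals $A_0$ for $|x|\ge R$. The function $V\in C^2([0,1]\times\mathbb R^d)$ takes values in the Hermitian matrices and vanishes for $|x|\ge R$.

Every smooth, compactly supported planar field has such a vector potential. We treat two cases together, each with an associated polynomial $p$:
$$\begin{aligned}
&\text{(P)}\quad H(s)=(i\nabla+A)^2+V(s), && p(E)=E,\\
&\text{(D)}\quad H(s)=D+V(s),\quad D=\textstyle\sum_{j=1}^d\gamma_j(i\partial_j+A_j)+m\gamma_0, && p(E)=E^2-m^2 .
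\end{aligned}$$
Here $m>0$, and the $\gamma_j$ are anticommuting Hermitian matrices with square one. The spin term of the Pauli operator is counted as part of $V$. The *thresholds* are the zeros $\tau$ of $p$, and $\Sigma=\{E:p(E)>0\}$. In both cases $p(H(s))$ acts on $\{|x|>R\}$ as the scalar operator $(i\nabla+A_0)^2$.

There are no eigenvalues in $\Sigma$. Indeed, an eigenfunction vanishes for $|x|>R$ by separation of variables, and then everywhere by unique continuation. Moreover, the quadratic form of $p(H(s))$ is at least
$$\tfrac12\|(i\nabla+A)u\|^2-C\|u\|^2_{L^2(|x|<R)},$$
so it is strictly positive on a subspace of finite codimension. Hence $\Pi(s)=\mathbb 1_{\mathbb R\setminus\Sigma}(H(s))$ has finite rank.

A time $s$ is *critical* if for some threshold $\tau$ the equation $(H(s)-\tau)u=0$ has a non-zero solution with $u(x)=O(|x|^{2-d})$ at infinity. Otherwise it is *regular*.

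### 2.2. Notation

We extend $V$ to $s\in\mathbb R$ by constants. Constants $C$ do not depend on $T$, and $o(1)$ refers to norm convergence as $T\to\infty$.

We denote by $\chi$ the indicator function of $\{|x|<3R\}$. We fix a smooth radial function $0\le\xi\le1$ which vanishes near $\{|x|\le R\}$ and equals $1$ for $|x|\ge2R$. Finally,
$$\mathcal E=i\partial_t,\qquad (S_T\phi)(x)=T^{-d/4}\phi(x/\sqrt T),\qquad \xi_T(x)=\xi(x/\sqrt T).$$

### 2.3. The exterior operator

Let $H_0$ be the Friedrichs realization of $(i\nabla+A_0)^2$. It satisfies $S_T^{-1}H_0S_T=H_0/T$. Spherical harmonics $Y$ split it into *channels*, with index $\nu=|l-\alpha|$, $l\in\mathbb Z$, if $d=2$, and $\nu=l+\frac d2-1$, $l\ge0$, if $d\ge3$. In each channel the Hankel transform with kernel $r^{1-d/2}J_\nu(kr)$ turns $H_0$ into multiplication by $k^2$.

Fix a real $\theta\in C_c^\infty([0,2))$ which equals $1$ on $[0,1]$.

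**Lemma 2.2.** *Let $\omega$ be real and smooth on $[0,\infty)$ with $\omega'\ne0$, and let $X,X'\in\{1-\xi,\,[H_0,\xi]\}$.*

(a) *We have $\big\|\int e^{it\omega(H_0)}\theta(H_0)Xu(t)\,dt\big\|^2\le C\int\|\chi u(t)\|^2dt$.*

(b) *Put $K_T(\sigma)=\theta(H_0/T)^2e^{-iT\sigma\omega(H_0/T)}$ and let $\sigma_0>0$. The operators $X'^*K_T(\sigma)X$ are bounded uniformly in $T\ge1$ and $\sigma\in[\sigma_0,1]$. If $\Psi_T\rightharpoonup0$ in $L^2$, then $X'^*K_T(\sigma)X\Psi_T\to0$ in norm.*

The proof is in the Appendix.

### 2.4. Regular and critical times

**Lemma 2.3.** *Let $s_0$ be regular and let $\tau$ be a threshold. There are $\delta_1,C_1>0$ such that*
$$\|\chi(H(s)-z)^{-1}\chi\|\le C_1\quad\text{for}\quad |s-s_0|\le\delta_1,\ \ |\operatorname{Re}z-\tau|\le\delta_1,\ \ 0<|\operatorname{Im}z|\le\delta_1 .$$
*In particular, for these $s$ there is no eigenvalue within distance $\delta_1$ of $\tau$.*

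*Proof.* Otherwise there are $s_j\to s_0$, non-real $z_j\to\tau$, and $u_j\in L^2$ with $\|u_j\|_{L^2(|x|<4R)}=1$, such that $(H(s_j)-z_j)u_j$ is supported in $\{|x|\le3R\}$ and tends to zero. For $r>3R$ each channel of $u_j$ is a multiple of $r^{1-d/2}H^{(1)}_\nu(k_jr)$, where $k_j^2=p(z_j)$ and $\operatorname{Im}k_j>0$.

For $r>r'$ the function $k\mapsto H_\nu^{(1)}(kr)/H_\nu^{(1)}(kr')$ is holomorphic and bounded in the upper half-plane. On the real axis its modulus is at most $1$, because $J_\nu^2+Y_\nu^2$ is decreasing (Nicholson's formula, [DL, §10.9]). By the maximum principle,
$$r\mapsto r^{d-2}\int_{\mathbb S^{d-1}}|u_j(r\,\cdot)|^2$$
is non-increasing for $r>3R$.

Thus $u_j$ is bounded in $L^2_{\rm loc}$, and by ellipticity in $H^1_{\rm loc}$. A subsequence converges to a non-zero solution of $(H(s_0)-\tau)u=0$ with the same monotonicity. For large $r$ the channels of $u$ are therefore multiples of $r^{1-d/2-\nu}$, so $u=O(r^{2-d})$. This contradicts regularity.

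Finally, an eigenvalue near $\tau$ would violate the bound unless its eigenfunction vanished on $\{|x|<3R\}$, which unique continuation excludes. ∎

The next lemma verifies our countability hypothesis in the standard situation.

**Lemma 2.4.** *Let $V(s)=V_0+\lambda(s)V_1$, where $V_1\ge0$ is scalar and non-zero. If $\lambda$ takes each value at most countably often, then there are at most countably many critical times.*

*Proof.* Let $u,u'$ be threshold solutions for the same $\tau$ and for couplings $\lambda\ne\lambda'$. The channel expansion gives
$$|u|\,|(i\nabla+A)u'|+|u'|\,|(i\nabla+A)u|=o(|x|^{1-d}).$$
This expression bounds the boundary term in Green's formula. In case (D) the reason is that the equation expresses $(1\mp\gamma_0)u$, for $\tau=\pm m$, through $(i\nabla+A)u$, while $\gamma_j$ exchanges the eigenspaces of $\gamma_0$.

Hence $V_1^{1/2}u\perp V_1^{1/2}u'$. These vectors are non-zero by unique continuation, so only countably many couplings occur. ∎

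### 2.5. The adiabatic theorem with a gap

We recall this classical result, cf. [N1], with its error term. Let $Q(s)$, $a\le s\le b$, be the spectral projection of $H(s)$ onto a part of the spectrum separated from the rest by a contour. The contour may be a vertical line. Put
$$Z=-\frac{1}{2\pi}(2Q-1)\oint(H-z)^{-1}Q'(H-z)^{-1}dz .$$
Then $i[H,Z]=Q'$. Differentiating $U(a,s)(Q-T^{-1}Z)U(s,a)$ gives
$$\|U(b,a)Q(a)U(a,b)-Q(b)\|\le\frac1T\Big(\|Z(a)\|+\|Z(b)\|+\int_a^b\|Z'\|\,ds\Big). \tag{2.1}$$

## 3. Eigenvalues which enter the continuum

**Theorem 3.1.** *Let Assumption 2.1 hold, in case (P) or (D). Let $0\le s_1<s_*<s_2\le1$. Suppose that $s_*$ is regular and that $[s_1,s_*]$ contains at most countably many critical times. Then*
$$\lim_{T\to\infty}\big\|\Pi(s_2)\,U(s_2,s_*)\,\big(1-\Pi(s_*)\big)\,U(s_*,s_1)\,\Pi(s_1)\big\|=0 .$$

**Remark 3.2.** The times $s_1$ and $s_2$ may be critical. The regularity of $s_*$ cannot be dropped: in the examples of Section 5 one has $\Pi(s_0)=0$ at a critical time $s_0$, and yet the survival probability has a positive limit.

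We prepare the proof with three lemmas.

### 3.1. Localization in energy

Let $\psi$ be a normalized solution of (1.1). For $f\in C_c^\infty(\mathbb R)$ put $\psi^f=f(\mathcal E)\psi$. This is the convolution of $\psi$ in time with a Schwartz function. Since $V$ is Lipschitz in $s$, we have $\psi(t-t')=e^{it'H(t/T)}\psi(t)+O(t'^2/T)$. Therefore
$$\psi^f(t)=f(H(t/T))\psi(t)+O(1/T). \tag{3.1}$$
Convolving (1.1) we also get
$$\big(\mathcal E-H(t/T)\big)\psi^f=g,\qquad g=\chi g,\quad\|g(t)\|\le C/T, \tag{3.2}$$
$$p(\mathcal E)\psi^f=(i\nabla+A_0)^2\psi^f\quad\text{on }\{|x|>R\}. \tag{3.3}$$
Equation (3.3) holds for $\psi$ as well, in the sense of distributions.

We call $\psi$ *bound at $s_1$* if $\psi(Ts_1)$ is a fixed normalized eigenvector of $H(s_1)$.

**Lemma 3.3.** *Let $\psi$ be bound at some time. Then $\|H(s)\psi(Ts)\|\le C$. For every $f\in C_c^\infty(\Sigma)$ we have $f(H(s))\psi(Ts)\to0$, uniformly in $s\in[0,1]$.*

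*Proof.* The first claim follows from $(\mathcal E-H)\partial_t\psi=T^{-1}V'\psi$.

By (3.2), $\big|\frac d{dt}\|\psi^f\|^2\big|\le CT^{-1}\|\chi\psi^f\|$. By (3.1), $\psi^f=O(1/T)$ at the initial time. So it suffices to show that $\int_0^1\|\chi\psi^f(Ts)\|\,ds\to0$.

For fixed $L$ and $0\le t\le L$ we have
$$\psi^f(Ts+t)=e^{-itH(s)}f(H(s))\psi(Ts)+O(1/T).$$
Averaging over $t$ bounds the integral by $\int_0^1\kappa_L(s)\,ds+O(1/T)$, where
$$\kappa_L(s)^2=\Big\|\frac1L\int_0^Le^{itH(s)}\,\bar f(H(s))\,\chi\, f(H(s))\,e^{-itH(s)}dt\Big\| .$$
The operator $\chi f(H(s))$ is compact and vanishes on all eigenvectors. Hence $\kappa_L(s)\to0$ as $L\to\infty$, by the RAGE theorem [RS, Thm. XI.115]. Dominated convergence finishes the proof. ∎

**Lemma 3.4.** *Let $s_0$ be regular and let $\tau$ be a threshold. There are an open interval $I\ni s_0$ and $\delta>0$ such that, for every $f\in C_c^\infty(\tau-\delta,\tau+\delta)$ and every normalized solution $\psi$,*
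$$\int_{TI}\|\chi\psi^f(t)\|^2dt\le C_f .$$

*Proof.* Write $H=H(s_0)$ and take $\delta=\delta_1/2$, with the constants of Lemma 2.3. Choose smooth cutoffs $\rho,\tilde\rho$ with values in $[0,1]$, such that $\rho=1$ near $\bar I$ and $\tilde\rho=1$ on $\operatorname{supp}\rho$. We take their supports so small that
$$W(t)=\tilde\rho(t/T)\big(V(t/T)-V(s_0)\big)$$
has norm at most $1/(2C_1)$. Then $u=\rho(t/T)\psi$ solves $(\mathcal E-H)u=Wu+h$, where $\int\|h(t)\|\,dt\le C$.

The function $u$ has compact support in time, so its transform $\hat u(z)=\int e^{itz}u\,dt$ is entire. For non-real $z$,
$$\chi\hat u(z)=-\chi(H-z)^{-1}\big(\widehat{Wu}(z)+\hat h(z)\big).$$
By Lemma 2.3, $\chi$ is Kato smooth for $H$ on $[\tau-\delta_1,\tau+\delta_1]$, see [RS, Thm. XIII.30]. Consequently
$$\int_{|E-\tau|<\delta}\|\chi(H-E-i\epsilon)^{-1}\phi\|^2dE\le C\|\phi\|^2$$
for all $\phi$, uniformly in $\epsilon>0$.

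Put $z=E+i\epsilon$, multiply by $f(E)$, take the norm in $L^2(dE)$, and let $\epsilon\to0$. Using Minkowski's inequality for the term with $h$, and then Plancherel's theorem, we obtain
$$\|\chi u^f\|_{L^2_t}\le C_1\|(Wu)^f\|_{L^2_t}+C .$$
The commutator $[f(\mathcal E),W]$ has norm $O(1/T)$ on $L^2_t$, and $\|u\|_{L^2_t}=O(\sqrt T)$. So the right side is at most $\frac12\|\chi u^f\|_{L^2_t}+C$. Since $u^f=\psi^f+O(1/T)$ on $TI$, the claim follows. ∎

### 3.2. The wave function on the scale $\sqrt T$

Fix a threshold $\tau$ and put $c=p'(\tau)\neq0$. A *filter* is a real $f\in C_c^\infty(\mathbb R)$ which equals $1$ near $\tau$ and whose support contains no other threshold.

**Lemma 3.5.** *Let $\psi$ be bound at $s_1$, and let $[s_1,s_*]$ contain at most countably many critical times. Then for every filter $f$ and every $s\in[s_1,s_*]$,*
$$\Psi_T(s):=e^{iT\tau s}S_T^{-1}\psi^f(Ts)\rightharpoonup0\quad\text{in }L^2 .$$

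*Proof.* Let $\phi\in C_c^\infty(\mathbb R^d\setminus\{0\})$. By (3.3), for large $T$ the function $a(t)=\langle S_T\phi,\psi(t)\rangle$ satisfies $p(\mathcal E)a=O(1/T)$. Hence $g(\mathcal E)a=O(1/T)$ whenever $g/p\in C_c^\infty$.

Taking $g=(E-\tau)f$ shows that $\langle\phi,\Psi_T(s)\rangle$ is Lipschitz in $s$, uniformly in $T$. Taking for $g$ a difference of two filters shows that this quantity depends on $f$ only up to $O(1/T)$. So every sequence of values of $T$ has a subsequence along which $\Psi_T(s)\rightharpoonup\Psi(s)$ for all $s$. The limit is bounded, weakly continuous and independent of $f$. By (3.1), $\Psi(s_1)=0$.

Let $s_0$ be regular, and choose $I$ and $f$ as in Lemma 3.4. We claim that on $I$
$$ic\,\partial_s\langle\phi,\Psi(s)\rangle=\langle H_0\phi,\Psi(s)\rangle \tag{3.4}$$
for all functions
$$\phi=Y\,r^{1-d/2}\int b(k)J_\nu(kr)\,k\,dk,\qquad b\in C_c^\infty(0,\infty).$$

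If $\nu>0$, put $\phi_T=\phi$. If $\nu=0$, which requires $d=2$, put
$$\phi_T=\phi+\phi_0\,(1-\xi)\frac{\log r}{\log\sqrt T},\qquad\phi_0=Y\int b(k)\,k\,dk .$$
In both cases $\phi_T\to\phi$ and $H_0\phi_T\to H_0\phi$ in $L^2$, where $H_0$ is applied as a differential operator on $\{r>0\}$.

On the shell $R\le|x|\le2R$, the function $S_T\phi_T$ and its gradient are $O(T^{-(1+\nu)/2})$ if $\nu>0$, and $O(T^{-1/2}/\log T)$ if $\nu=0$. Thus $[H_0,\xi]S_T\phi_T$ has norm $o(T^{-1/2})$.

Now pair (3.3) with $\xi S_T\phi_T$. The function $a_T(s)=e^{iT\tau s}\langle\xi S_T\phi_T,\psi^f(Ts)\rangle$ tends to $\langle\phi,\Psi(s)\rangle$ and satisfies
$$T\,p(\tau+iT^{-1}\partial_s)\,a_T=\langle\xi(\sqrt T\,\cdot)H_0\phi_T,\Psi_T\rangle+Te^{iT\tau s}\big\langle[H_0,\xi]S_T\phi_T,\psi^f(Ts)\big\rangle .$$
By Lemma 3.4 the last term has norm $T\cdot o(T^{-1/2})\cdot O(T^{-1/2})=o(1)$ in $L^2(I,ds)$. Passing to the limit in the sense of distributions gives (3.4).

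The functions $\phi$ span a core for $H_0$, so $e^{isH_0/c}\Psi(s)$ is constant on $I$. Each matrix element of this vector is therefore continuous on $[s_1,s_*]$, and locally constant outside a countable set. Its range is countable and connected, so it is constant. Hence $\Psi=0$ on $[s_1,s_*]$. ∎

### 3.3. Proof of Theorem 3.1

Let $\psi_-$ be bound at $s_1$ and let $\psi_+$ be bound at $s_2$. Since the projections have finite rank, it suffices to prove that $\langle\psi_+,(1-\Pi(s_*))\psi_-\rangle\to0$ at $t=Ts_*$.

*Step 1: reduction to one threshold.* Apply Lemmas 2.3 and 3.4 at $s_*$. This gives an interval $I\subset(s_1,s_2)$ around $s_*$ and, for each $\tau$, a filter $f_\tau$ whose support contains no eigenvalue of $H(s)$ for $s\in I$. We take the supports disjoint. By Lemma 3.3 and (3.1),
$$(1-\Pi(s_*))\psi_\pm(Ts_*)=\sum_\tau\psi_\pm^{f_\tau}(Ts_*)+o(1),$$
and different terms are asymptotically orthogonal. So we fix $\tau$, put $u_\pm=\psi_\pm^{f_\tau}$, and prove that $\langle u_+,u_-\rangle\to0$.

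By (3.2) and Lemma 3.4, this inner product varies on $TI$ by at most
$$CT^{-1}\int_{TI}\big(\|\chi u_+\|+\|\chi u_-\|\big)dt=O(T^{-1/2}).$$
We may therefore evaluate it at any time in $TI$.

On the spectrum of $H(s)$, $s\in I$, the functions $(E-\tau)f_\tau$ and $pf_\tau$ are uniform limits of functions in $C_c^\infty(\Sigma)$. Lemma 3.3 thus gives
$$(\mathcal E-\tau)u_\pm\to0,\qquad p(\mathcal E)u_\pm\to0,\qquad\text{uniformly on }TI. \tag{3.5}$$

*Step 2: a quiet interval.* Divide $I\cap(s_1,s_*)$ into $M$ equal parts. By Lemma 3.4 one of them, $[a,a+5\ell]$, satisfies
$$\int_{Ta}^{T(a+5\ell)}\big(\|\chi u_+\|^2+\|\chi u_-\|^2\big)dt\le C/M, \tag{3.6}$$
with $C$ independent of $M$. There are only $M$ choices, so we may assume that $a$ does not depend on $T$. Choose $t_*\in T[a+2\ell,a+3\ell]$ with $\chi u_\pm(t_*)\to0$.

*Step 3: comparison with the free evolution.* Let $0\le\rho(s)\le1$ be smooth, equal to $0$ for $s\le a$ and to $1$ for $s\ge a+\ell$. With $s=t/T$, put
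$$w=\big(\rho\,\xi+(1-\rho)\,\xi_T\big)u_- .$$
This function is supported in $\{|x|>R\}$. By (3.3),
$$(p(\mathcal E)-H_0)w=-\rho[H_0,\xi]u_--(1-\rho)[H_0,\xi_T]u_-+(\xi-\xi_T)[p(\mathcal E),\rho]u_- .$$
By (3.5), $[p(\mathcal E),\rho]u_-=icT^{-1}\rho'u_-+o(1/T)$. Write $\xi-\xi_T=(1-\xi_T)-(1-\xi)$ and apply Lemma 3.4 to the part containing $1-\xi$. We get
$$(p(\mathcal E)-H_0)w=F,\qquad F=-\rho[H_0,\xi]u_-+T^{-1}S_TX_-(s)S_T^{-1}u_-+F_1, \tag{3.7}$$
where $\int\|F_1\|\,dt\to0$ and
$$X_-(s)=-(1-\rho(s))[H_0,\xi]+ic\rho'(s)(1-\xi).$$

Next we factorize $p(E)-\lambda=(E-\omega(\lambda))\,q(E,\lambda)$ with $\omega(0)=\tau$. In case (P), $\omega=\lambda$ and $q=1$. In case (D), $\omega=\pm\sqrt{\lambda+m^2}$ and $q=E+\omega$. Then
$$v=c^{-1}\theta(H_0)\,q(\mathcal E,H_0)\,w\qquad\text{solves}\qquad(\mathcal E-\omega(H_0))v=c^{-1}\theta(H_0)F .$$

At $t=Ts_1$ we have $w=\xi_Tu_-$. By (3.1), both $u_-$ and $\mathcal Eu_-$ converge there to fixed vectors. Hence $v(Ts_1)\to0$.

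Near $t=t_*$ we have $w=\xi u_-$. At $t_*$, the localization formula and (3.5) give
$$\|H_0^{1/2}w\|^2=\operatorname{Re}\langle\xi^2u_-,p(\mathcal E)u_-\rangle+\|\,|\nabla\xi|\,u_-\|^2\to0 .$$
Since also $(\mathcal E-\tau)w\to0$ and $q(\tau,0)=c$, it follows that $v(t_*)=u_-(t_*)+o(1)$.

We now apply Duhamel's formula on $[Ts_1,t_*]$. By Lemma 2.2(a) and (3.6), the first term of $F$ contributes at most $CM^{-1/2}$. Thus
$$u_-(t_*)=\Theta_-+O(M^{-1/2})+o(1),$$
$$\Theta_-=\frac{-i}{c}\int_{s_1}^{a+\ell}e^{-i(t_*-Ts)\omega(H_0)}\,\theta(H_0)\,S_TX_-(s)S_T^{-1}u_-(Ts)\,ds .$$
The same argument, run backwards from $s_2$, gives $u_+(t_*)=\Theta_++O(M^{-1/2})+o(1)$. Here $\Theta_+$ is an integral of the same form over $[a+4\ell,s_2]$.

*Step 4: orthogonality.* By scaling,
$$|\langle\Theta_+,\Theta_-\rangle|\le C\int_{a+4\ell}^{s_2}\int_{s_1}^{a+\ell}\big\|X_+(s')^*K_T(s'-s)X_-(s)\,S_T^{-1}u_-(Ts)\big\|\,ds\,ds' .$$
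In this integral $s'-s\ge3\ell$, and $S_T^{-1}u_-(Ts)\rightharpoonup0$ by Lemma 3.5. Lemma 2.2(b) and dominated convergence show that the integral tends to zero. Hence
$$\limsup_{T\to\infty}|\langle u_+,u_-\rangle|\le CM^{-1/2}.$$
Since $M$ is arbitrary, the proof is complete. ∎

### 3.4. The Aharonov–Casher states

**Corollary 3.6.** *Let $H(s)=P(A)+\varepsilon(s)V_1$, where $B,V_1\in C_c^\infty(\mathbb R^2)$ and $0\ne V_1\ge0$. Let $\varepsilon\in C^2([0,1])$ be piecewise strictly monotone and positive somewhere. Then $\|\Pi(1)U(1,0)\Pi(0)\|\to0$.*

*Proof.* By Lemma 2.4 the critical times are countable, so there is a regular $s_*\in(0,1)$ with $\varepsilon(s_*)>0$. Then $H(s_*)\ge0$, and zero is not an eigenvalue. Hence $\Pi(s_*)=0$ and Theorem 3.1 applies. ∎

If $\varepsilon(0)=\varepsilon(1)=0$, this says that all zero modes are lost. In contrast to [BK], no condition on $\Pi(0)V_1\Pi(0)$ or on the coupling to virtual states is needed.

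## 4. Spontaneous pair creation

Consider case (D) with $V(0)=V(1)=0$. The operator $D$ has no spectrum in $(-m,m)$. Put
$$Q_\pm=\mathbb 1_{\pm(0,\infty)}(D),\qquad\Gamma_T=Q_+U(1,0)Q_-,$$
and let $\sigma_1(T)\ge\sigma_2(T)\ge\dots$ be the singular values of $\Gamma_T$, defined by the min–max principle.

Let $s_*\in(0,1)$ be regular, and choose $e_*\in(-m,m)$ above all eigenvalues of $H(s_*)$. We denote by $n$ the upward spectral flow of $H(s)$, $0\le s\le s_*$, through the level $e_*$. It is the net number of eigenvalues absorbed by the upper continuum up to time $s_*$.

**Theorem 4.1.** *Suppose that $[0,s_*]$ contains at most countably many critical times.*

(a) *If $n\ge1$, then $\sigma_j(T)\to1$ for $j\le n$.*

(b) *If $V(s)$ is non-decreasing on $[0,s_*]$ and non-increasing on $[s_*,1]$, then $n\ge0$ and $\sigma_j(T)\to0$ for $j>n$.*

Complex conjugation exchanges the two continua. It gives the same result for $Q_-U(1,0)Q_+$ when the eigenvalues move downwards.

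*Proof.* Write $Q(s,e)=\mathbb 1_{(e,\infty)}(H(s))$ and $Q_*=Q(s_*,e_*)$. Put
$$Q_{\rm in}=U(s_*,0)Q_+U(0,s_*),\qquad Q_{\rm out}=U(s_*,1)Q_+U(1,s_*).$$
Then $\Gamma_T$ has the same singular values as $Q_{\rm out}(1-Q_{\rm in})$.

Choose a partition $0=a_0<\dots<a_r=s_*$ and levels $e_j\in(-m,m)$ such that $e_j$ is not in the spectrum of $H(s)$ for $s\in[a_{j-1},a_j]$. Set $e_{r+1}=e_*$ and
$$\Delta_j=Q(a_j,e_{j+1})-Q(a_j,e_j).$$
Up to sign, $\Delta_j$ is a projection onto eigenvectors of $H(a_j)$. By the definition of the spectral flow, $n=\sum_j\operatorname{tr}\Delta_j$. Applying (2.1) on each subinterval and summing, we find
$$Q_*-Q_{\rm in}=Y_{\rm in}+o(1),\qquad Y_{\rm in}=\sum_jU(s_*,a_j)\,\Delta_j\,U(a_j,s_*). \tag{4.1}$$
In the same way $Q_*-Q_{\rm out}=Y_{\rm out}+o(1)$, where $Y_{\rm out}$ is built from eigenvectors at times in $[s_*,1]$. Theorem 3.1 gives
$$Y_{\rm out}\,(1-\Pi(s_*))\,Y_{\rm in}\to0 . \tag{4.2}$$

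(a) The eigenvalues in $(-1,1)$ of a difference of two orthogonal projections are symmetric about $0$, multiplicities included [ASS]. The operator $Y_{\rm in}$ has bounded rank and trace $n$. By (4.1), for large $T$ the multiplicities of $1$ and $-1$ as eigenvalues of $Q_*-Q_{\rm in}$ therefore differ by $n$. Hence the space $\mathcal K=\operatorname{Ran}Q_*\cap\ker Q_{\rm in}$ has dimension at least $n$.

A unit vector $\phi\in\mathcal K$ satisfies $\phi=Y_{\rm in}\phi+o(1)$ and $\Pi(s_*)\phi=0$. So $Y_{\rm out}\phi=o(1)$ by (4.2), and
$$Q_{\rm out}(1-Q_{\rm in})\phi=Q_{\rm out}\phi=\phi+o(1),$$
uniformly in $\phi$. This proves (a).

(b) For each $s'\in[0,s_*]$ choose $e(s')\in(-m,m)$ such that $H(s')$ has no spectrum in $[e(s'),m)$. Choose also an interval around $s'$ on which $e(s')$ stays out of the spectrum. On this interval $(H(s)-e(s'))^{-1}$ is non-increasing in $s$. Hence $[e(s'),m)$ remains free of spectrum for $s\ge s'$.

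By compactness we can choose the partition so that each $[a_{j-1},a_j]$ lies in the interval belonging to one of its points $s'_j$. We take $e_j=e(s_j')$. Then $Q(a_j,e_j)=\mathbb 1_{[m,\infty)}(H(a_j))$, so every $\Delta_j$ is non-negative. It follows that $n\ge0$, $Y_{\rm in}\ge0$ and $\operatorname{rank}Y_{\rm in}\le n$.

Likewise we can arrange that $Y_{\rm out}\ge0$. Then $Q_{\rm out}\le Q_*+o(1)$, which implies $Q_{\rm out}(1-Q_*)\to0$. Consequently
$$Q_{\rm out}(1-Q_{\rm in})=Q_{\rm out}Q_*(Q_*-Q_{\rm in})+o(1)=Q_{\rm out}Q_*Y_{\rm in}+o(1).$$
The last operator has rank at most $n$. ∎

**Remark 4.2.** Let $V(s)=\lambda(s)V_1$ with a scalar $V_1\ge0$, $V_1\neq0$. Suppose that $\lambda$ increases strictly from $0$ to $\lambda_*$ and then decreases to $0$. By the proof of Lemma 2.4, all hypotheses of Theorem 4.1 hold for every $\lambda_*$ outside a countable set. Exactly $n$ pairs are then created in the limit, even if eigenvalues are degenerate or cross each other.

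## 5. Eigenvalues which touch the threshold

In this section $H$ is an abstract operator.

**Theorem 5.1.** *Let $H\ge0$ be self-adjoint and let $V\ge0$ be bounded. Assume that for $0<\lambda\le\lambda_0$ the negative spectrum of $H-\lambda V$ is a single simple eigenvalue $-\kappa(\lambda)$. Assume also that $\kappa(\lambda)/\lambda^{1/\nu}$ has a finite positive limit as $\lambda\to0$, for some $\nu\in(0,1)$.*

*Let $H(s)=H-\lambda(s)V$, where $\lambda\in C^2([0,1];[0,\lambda_0])$ vanishes only at one point $s_0\in(0,1)$, and $\lambda''(s_0)>0$. If $\phi(s)$ is the normalized ground state of $H(s)$, then*
$$\lim_{T\to\infty}\big|\langle\phi(1),U(1,0)\phi(0)\rangle\big|^2=4\cos^2\frac\pi{2+\nu}.$$

**Remark 5.2.** Let $0\ne V\ge0$ be smooth and compactly supported. For $H=P_-(A)$ with $B\in C_c^\infty(\mathbb R^2)$ and $0<\alpha<1$, the hypothesis holds with $\nu=\alpha$, see [FMV, Ba]. For $H=-\Delta-\lambda_cV$ on $\mathbb R^3$, where $\lambda_c$ is the coupling at which binding sets in, it holds with $\nu=\frac12$, see [KS].

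After rescaling $V$ and an affine change of $s$, we may assume that $\kappa(\lambda)\sim\lambda^{1/\nu}$, $s_0=0$ and $\lambda(s)\sim s^2$. The relevant time scale is $t_0=T^{2/(2+\nu)}$. For $M\ge1$ put $s_M=Mt_0/T$ and
$$A_T(M)=\big|\langle\phi(s_M),U(s_M,-s_M)\phi(-s_M)\rangle\big| .$$

**Lemma 5.3.** *The modulus of the survival amplitude differs from $A_T(M)$ by $O(M^{-1-2/\nu})$, uniformly in large $T$.*

*Proof.* Write $\kappa=\kappa(\lambda(s))$, which is comparable to $|s|^{2/\nu}$. For small $\lambda$, the inequality $H-2\lambda V\ge-\kappa(2\lambda)$ gives
$$\lambda V\le C\big(H(s)+2\kappa\big).$$
For the other values of $\lambda$ this is trivial. On the circle $|z+\kappa|=\kappa/2$ it follows that
$$\|\partial_s^j(H(s)-z)^{-1}\|\le C\kappa^{-1}|s|^{-j},\qquad j\le2 .$$
For the ground state projection, the operator $Z$ in (2.1) therefore satisfies $\|Z\|+|s|\,\|Z'\|\le C|s|^{-1-2/\nu}$. Apply (2.1) on both sides of $[-s_M,s_M]$, and note that $Ts_M^{1+2/\nu}=M^{1+2/\nu}$. ∎

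### 5.1. A contour integral

Put $\beta=1/(2+\nu)$ and $\zeta=2\beta z^{1/(2\beta)}$. Define
$$y_1=e^{i\pi\beta}z^{1/2}H^{(1)}_\beta(\zeta),\qquad y_2=2\cos(\pi\beta)\,z^{1/2}H^{(2)}_\beta(\zeta),\qquad y_0=-z^{1/2}H_\beta^{(2)}(e^{i\pi}\zeta).$$
These functions solve $y''+z^\nu y=0$ and are bounded near $0$. The connection formula [DL, 10.11.4] says that
$$y_0+y_1+y_2=0 .$$
The function $y_j$ decays like $e^{-c|z|^{1+\nu/2}}$ on the ray $\arg z=\vartheta_j$. Here $\vartheta_1=\pi\beta$, $\vartheta_2=-\pi\beta$, and $\vartheta_0$ is any angle in $[-\pi,-2\pi\beta)$.

Fix $\vartheta_0>-\pi$. Let $\gamma_j$ be the path from $1$ along the unit circle to the $j$-th ray, and then along the ray to infinity. For $\Phi$ holomorphic on $\mathbb C\setminus(-\infty,0]$ and bounded on these paths, put
$$\mathcal I[\Phi](t)=\sum_{j=0}^2\int_{\gamma_j}z^\nu y_j(z)\,e^{izt}\,\Phi(z)\,dz .$$
Integrate by parts twice. The boundary terms at $z=1$ cancel, and we obtain
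$$\mathcal I[1]=t^2\,\mathcal I[z^{-\nu}]. \tag{5.1}$$

Let $\Phi(z)$ be the function $E\mapsto(E+z)^{-1}$ in $L^2\big((0,\infty),\pi^{-1}\sin(\pi\nu)E^{-\nu}dE\big)$. Then
$$\langle\Phi(\bar z'),\Phi(z)\rangle=\frac{z^{-\nu}-z'^{-\nu}}{z'-z}. \tag{5.2}$$
From now on we write $\kappa=M^{2/\nu}$, $\ e_M=\Phi(\kappa)/\|\Phi(\kappa)\|$ and $\Psi=\mathcal I[\Phi]$.

**Lemma 5.4.** *There are $c_0>0$ and numbers $c_M$ with $|c_M|\to c_0$ such that, as $M\to\infty$,*
$$\Psi(-M)-c_Me_M\to0,\qquad|\langle e_M,\Psi(M)\rangle|\to2c_0\cos\pi\beta .$$

*Proof.* On each ray, $\|\Phi(z)\|$ is a multiple of $|z|^{-(1+\nu)/2}$. Since $\sum y_j=0$, we can move the common starting point to $0$ and integrate along the rays. Denote the three integrals by $I_j(t)$.

If $e^{izt}$ decays on the $j$-th ray and $|t|=M$, then
$$\|I_j(t)\|\le C\int_0^\infty r^{(\nu-1)/2}e^{-cMr}dr\to0 . \tag{5.3}$$
This disposes of $I_0(-M)$, $I_2(-M)$ and $I_1(M)$.

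In $I_1(-M)$ substitute $z=\kappa w$ and put $\Lambda=\kappa M$. For large $|z|$,
$$y_1(z)e^{-izM}\sim{\rm const}\cdot z^{-\nu/4}e^{i\Lambda h(w)},\qquad h(w)=2\beta w^{1/(2\beta)}-w .$$
We have $h'(w)=w^{\nu/2}-1$. So $\operatorname{Im}h>0$ just below $(0,1)$ and just above $(1,\infty)$. Deform the path so that it leaves $0$ at a negative angle, crosses the axis at the simple saddle $w=1$, and otherwise stays where $\operatorname{Im}h>0$. The part near $0$ is negligible, as in (5.3).

A unitary dilation, independent of $w$, maps $\kappa^{-(1+\nu)/2}\Phi(w)$ to $\Phi(\kappa w)$. The powers of $\kappa$ in the integral combine to $\Lambda^{1/2}$, while the saddle contributes a constant times $\Lambda^{-1/2}$. Laplace's method thus gives $I_1(-M)=c_Me_M+o(1)$ with $|c_M|\to c_0>0$.

By complex conjugation,
$$I_2(M)=2\cos(\pi\beta)\,e^{i\pi\beta}\,\overline{I_1(-M)}.$$

It remains to treat $I_0(M)$. By (5.2),
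$$\langle e_M,\Phi(z)\rangle=\nu^{-1/2}\kappa^{(1+\nu)/2}\,\frac{z^{-\nu}-\kappa^{-\nu}}{\kappa-z}.$$
In the scalar integral $\langle e_M,I_0(M)\rangle$ we may therefore turn the ray to $\arg z=-\pi$. There $|e^{izM}|=1$ and $|\kappa-z|\ge\kappa$. The integral is $O(\kappa^{(\nu-1)/2})$, which tends to zero. ∎

### 5.2. Proof of Theorem 5.1

Fix $M$ and measure time in units of $t_0$. Equation (1.1) becomes
$$i\partial_t\psi=(H_T-\lambda_T(t)v_T^2)\psi,$$
$$H_T=t_0H,\qquad v_T=t_0^{(1-\nu)/2}V^{1/2},\qquad\lambda_T(t)=t_0^\nu\lambda(t_0t/T).$$
Here $\lambda_T\to t^2$ in $C^1([-M,M])$.

*The Birman–Schwinger operator.* Put $G_T(z)=v_T(H_T+z)^{-1}v_T$. For fixed $x>0$, the Birman–Schwinger principle and our hypothesis show that $G_T(x)\ge0$ has one eigenvalue $x^{-\nu}+o(1)$. The rest of its spectrum is at most $t_0^{-\nu}/\lambda_0$.

Let $a=a_T$ be a normalized top eigenvector of $G_T(1)$. For $x\ge1$ we have $0\le G_T(x)\le G_T(1)$, which forces $G_T(x)=x^{-\nu}\langle a,\cdot\rangle a+o(1)$. Moreover,
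$$\|G_T(z)\|\le\|G_T(1)\|\,\sup_{E\ge0}\frac{E+1}{|E+z|}.$$
So $G_T$ is uniformly bounded on the paths $\gamma_j$, and Vitali's theorem gives
$$G_T(z)=z^{-\nu}\langle a,\cdot\rangle a+o(1)\quad\text{locally uniformly on }\mathbb C\setminus(-\infty,0]. \tag{5.4}$$

*An approximate solution.* Put $\Phi_T(z)=(H_T+z)^{-1}v_Ta$, which is uniformly bounded on the paths, and $\Psi_T=\mathcal I[\Phi_T]$. Then
$$(i\partial_t-H_T)\Psi_T=-\mathcal I[1]\,v_Ta,\qquad v_T\Psi_T=\mathcal I[z^{-\nu}]\,a+o(1).$$
By (5.1),
$$(i\partial_t-H_T+\lambda_Tv_T^2)\Psi_T=v_T\,\epsilon_T(t),\qquad\sup_{|t|\le M}\|\epsilon_T(t)\|\to0 . \tag{5.5}$$

Let $\phi_\pm=\phi(\pm s_M)$, and let $\psi$ be the exact solution with $\psi(M)=\phi_+$. By (5.4) we can fix $x$ such that $2(M^2+1)v_T^2\le H_T+x$ for large $T$. The energy
$$e(t)=\langle\psi,(H_T-\lambda_Tv_T^2+x)\psi\rangle$$
then satisfies $\|v_T\psi\|^2\le e$, $\ |e'|\le Ce$ and $e(M)\le x$. Hence $\|v_T\psi\|$ is bounded on $[-M,M]$, uniformly in $T$. Together with (5.5) this yields
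$$\langle\phi_+,\Psi_T(M)\rangle=\langle\psi(-M),\Psi_T(-M)\rangle+o(1). \tag{5.6}$$

*Conclusion.* By (5.4) and the resolvent identity, the inner products of the vectors $\Phi_T(z)$ converge to those in (5.2).

The ground states $\phi_\pm$ are multiples of $(H_T+\kappa_\pm)^{-1}v_Tb_\pm$, where $\kappa_\pm\to\kappa$ and $b_\pm$ is a normalized top eigenvector of $G_T(\kappa_\pm)$. By (5.4), $b_\pm=a+o(1)$ up to a phase. Thus, up to phases,
$$\phi_\pm=\Phi_T(\kappa)/\|\Phi_T(\kappa)\|+o(1).$$
With this choice of phases,
$$\|\Psi_T(-M)-c_M\phi_-\|\to\|\Psi(-M)-c_Me_M\|,\qquad\langle\phi_+,\Psi_T(M)\rangle\to\langle e_M,\Psi(M)\rangle .$$
Since $A_T(M)=|\langle\psi(-M),\phi_-\rangle|$, equation (5.6) and Lemma 5.4 give
$$\lim_{M\to\infty}\ \limsup_{T\to\infty}\ \big|A_T(M)-2\cos\pi\beta\big|=0 .$$
Lemma 5.3 completes the proof. ∎

## Appendix A

*Proof of Lemma 2.2.* The operator $[H_0,\xi]$ is of first order and is supported in a shell on which $H_0$ has smooth coefficients. By interior elliptic regularity,
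$$\|X^*h\|\le C\big(\|\chi h\|+\|\chi H_0h\|\big). \tag{A.1}$$

(a) Let $g$ be bounded and supported in $[0,2]$. In one channel,
$$\big(g(H_0)e^{-it\omega(H_0)}\phi\big)(r)=r^{1-d/2}\int g(k^2)\,e^{-it\omega(k^2)}J_\nu(kr)\,\tilde\phi(k)\,k\,dk,$$
where $\tilde\phi$ is the Hankel transform of $\phi$. We have $|J_\nu|\le1$, and $|\omega'|$ is bounded below on $[0,2]$. By Plancherel's theorem, the square of this expression has time integral at most $Cr^{2-d}\|\phi\|^2$. Integrating over $r<3R$ and summing over the channels gives
$$\int\|\chi g(H_0)e^{-it\omega(H_0)}\phi\|^2dt\le C\|\phi\|^2 .$$
Now (a) follows from (A.1) by duality.

(b) For $\Lambda\ge1$ split $K_T=K_T\,\theta(H_0/\Lambda)+K_T\,(1-\theta(H_0/\Lambda))$.

We begin with the first part. For bounded $g$ with compact support, $\chi g(H_0)$ is Hilbert–Schmidt, because $|J_\nu(x)|\le(x/2)^\nu/\Gamma(\nu+1)$. By (A.1), $\theta(H_0/\Lambda)X$ is then compact, and $X'^*K_T\,\theta(H_0/2\Lambda)$ is bounded uniformly in $T$ and $\sigma$. So for fixed $\Lambda$ the first part has both of the required properties.

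It remains to show that the second part contributes $O(1/\Lambda)$ in norm, uniformly in $T$ and $\sigma$. Applying (A.1) on both sides, it suffices to bound $\chi H_0^jK_T(1-\theta(H_0/\Lambda))\chi$ for $j\le2$. Identify each channel with $L^2(r\,dr)$. There this operator has the kernel
$$\int k^{2j+1}\,\theta(k^2/T)^2\,\big(1-\theta(k^2/\Lambda)\big)\,e^{-iT\sigma\omega(k^2/T)}\,J_\nu(kr)J_\nu(kr')\,dk,\qquad r,r'<3R .$$

For $k\ge1$ and $r<3R$, every $k$-derivative of $J_\nu(kr)$ is bounded uniformly in $\nu$. This follows from the power series if $kr\le1$, and from $2J_\nu'=J_{\nu-1}-J_{\nu+1}$ if $kr\ge1$.

On the support of the integrand, $\sqrt\Lambda\le k\le\sqrt{2T}$. There the reciprocal of the phase derivative $2\sigma k\,\omega'(k^2/T)$ is $O(1/k)$, and so are all its derivatives. After nine integrations by parts the kernel is at most
$$C\int_{\sqrt\Lambda}^\infty k^{-4}\,dk,$$
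uniformly in the channel. This gives the required bound. ∎
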